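# Pseudospin Polarization and the Energy Gap of Two-Component Paired Quantum Hall States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-component quantum Hall state must lose its spectral gap as it becomes polarized, provided that one of its ground states on the torus has an odd number of minority electrons. At small minority density $n$ the gap is at most $Jn^{1-o(1)}$, where $J$ is the microscopic energy scale. The bound holds in the thermodynamic limit for every short-range two-body interaction in the lowest Landau level that conserves the parity of the minority number. The number itself need not be conserved. Singlet paired states and the triplet 3-3-1 state both obey the bound, while the one-component Pfaffian is exempt.

---

The quantum Hall effect at $\nu=1/2$ occurs in double and wide quantum wells [1], where electrons carry a layer pseudospin. Its proposed explanations are paired states. The 3-3-1 state [2] has triplet pairs, the Haldane–Rezayi state [3] has singlet pairs, and the Pfaffian [4] uses only one component. Tikofsky [5] proposed telling singlets from triplets by polarizing the pseudospin. He argued phenomenologically that a singlet is rigid and loses its gap, whereas a triplet can move along Ho's manifold of paired states [6] and keep it. We replace this criterion by an inequality derived from the microscopic Hamiltonian. Near full polarization, the relevant distinction is a parity quantum number, which singlet states share with the 3-3-1 state.

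Let $e$ and $o$ be two orthonormal pseudospin states, with $o$ the minority, and define $X=(-1)^{N_o}$. In a balanced well we take the subbands $(\uparrow\pm\downarrow)/\sqrt2$, so that $X$ exchanges the layers. The interaction converts $ee$ pairs into $oo$ pairs, and therefore conserves $X$ but not $N_o$.

We work on a square torus of side $L$, in units of the magnetic length, with $N_\phi=L^2/2\pi$ flux quanta and $N\le N_\phi/2$ electrons. Let $\psi_a(x)$, $a=e,o$, be the field projected to the lowest Landau level (LLL). It is bounded, and its anticommutator with $\psi_a^\dagger(y)$ is the LLL kernel $\Pi(x,y)$, which has Gaussian decay. The Hamiltonian is

$$
H=\sum_a\int K_a\,\psi_a^\dagger(x_1)\psi_a(x_2)+\sum_{abcd}\int K_{abcd}\,\psi_a^\dagger(x_1)\psi_b^\dagger(x_2)\psi_d(x_4)\psi_c(x_3).\tag{1}
$$

The kernels are the position-space matrix elements of LLL operators, antisymmetrized in the two-body case. We assume that $K_{abcd}$ vanishes unless an even number of its indices equal $o$, and that

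$$
|K|\le Je^{-\kappa r},\tag{2}
$$

where $r$ is the largest distance between the arguments. This includes tunneling and any layer-symmetric combination of a gate-screened Coulomb interaction, finitely many pseudopotentials, and bounded disorder.

**Theorem. Fix an integer $D\ge1$. Let $E_1\le E_2\le\cdots$ be the $N$-electron levels with $X=-1$. Suppose that the density of $o$ electrons, averaged over the first $D$ of these states, nowhere exceeds $n$. There is an $n_0>0$, depending only on $D$ and $\kappa$, such that for $n\le n_0$ and $L\ge n^{-2}$,**

$$
E_{D+1}-E_1\le J\,n\,\exp\!\big(17\sqrt{\ln(1/n)}\big).\tag{3}
$$

Suppose in particular that the ground multiplet has boundedly many states, and that at least one of them is odd under $X$. Applying Eq. (3) to the odd states bounds the gap above the whole multiplet. In a clean sample the density is uniform and proportional to $1-\mathsf p$, where $\mathsf p=\langle N_e-N_o\rangle/N$ is the polarization. Thus

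$$
\text{gap}\le J\,(1-\mathsf p)^{1-o(1)}\qquad(\mathsf p\to1).\tag{4}
$$

The number of odd states cannot change under a continuous deformation that conserves $X$ and keeps the multiplet isolated. It is therefore a property of the phase.

A singlet has $N_o=N/2$, so it is odd whenever $N\equiv2\pmod 4$, whatever the range of its pair wavefunction. We show below that two of the eight 3-3-1 states are odd. The Pfaffian formed from $e$ electrons has only even ground states.

The closest earlier work is that of Read and Green [7], following Read and Rezayi [8]. They argued within BCS mean-field theory that Ho's states stay in the 3-3-1 phase until they reach a critical point at full polarization. The transition has since been studied in the thin-torus limit [9] and by finite-size numerics [10]. Recent rigorous work gives lower bounds on the gaps of particular one-component models [11]. General upper bounds follow from flux insertion [12] or optical sum rules [13], but these require a conserved particle number for the species in question. We know of no earlier bound of the form (3) when only a parity is conserved.

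The exponent in Eq. (4) matches mean-field theory. On Ho's manifold, the $o$ fermions of Ref. [7] have energy $k^2/2m+\mu$ and occupation $\mu/(k^2/2m+\mu)$, up to $k\sim1$. This gives a gap of order $\mu$ and $n\sim m\mu\ln(1/m\mu)$. If that description is correct, the exponent cannot be raised. Our proof does not use it.

Let us prove the theorem. The idea is that a large gap would force the $o$ electrons to form even clusters at every length scale, which is impossible when their total number is odd. Below, $c$ and $C$ denote positive constants depending only on $D$ and $\kappa$. We write $\mathcal L=\ln(1/n)$ and take $n$ small.

Put $W=E_{D+1}-E_1$, assumed positive, and use $J+W$ as the unit of energy. Let $j\le D$ be the largest index with $E_{j+1}-E_1\ge3(E_j-E_1)$. The first $j$ levels then have width at most $\Delta/2$, where

$$
\Delta=E_{j+1}-E_j,\qquad 2\cdot3^{-D}W\le\Delta\le1 .
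$$

Let $P$ project onto these levels. Each of their eigenstates has $o$ density at most $Dn$. It suffices to rule out

$$
\Delta\ge n\,e^{16\sqrt{\mathcal L}},\tag{5}
$$

since for small $n$ the remaining constant factors are absorbed by changing 16 to 17.

We will use functions of the electron positions, and these do not preserve the LLL. We therefore admit all Landau levels and replace $H$ by $H'=H-\omega N_{\rm LLL}$.

To choose $\omega$, let $\chi$ be an LLL eigenstate with energy $E$ and fewer than $N$ electrons. For either $a$, the states $\psi_a^\dagger(x)\chi$ have squared norms integrating to at least $N_\phi/2$. Their expectation values of $H-E$ integrate to at most $CL^2$. Adding an electron of either species thus costs at most $C$. Consequently every LLL state with $N-k$ electrons, $k\ge1$, has energy at least $E_1-Ck$. With $\omega=C+1$, the gap above $P$ remains $\Delta$ in the enlarged odd sector, and $H'$ still has the form (1)–(2).

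We will repeatedly use the following fact. The commutator $[H',\psi_a(x)]$ is an integral of monomials of degree one or three in the LLL fields, with weights decaying exponentially away from $x$.

Divide the torus into $M\times M$ cells of side between 1 and 2, with $M$ a power of two. Regard the cells as the sites of a periodic square lattice with the maximum-norm distance, and let $B(u,r)$ be the box of radius $r$ about $u$. Let $\eta(w)$ be the number of $o$ electrons in cell $w$, modulo 2. For a set of bonds $\gamma$, let $\partial\gamma(w)$ be the number of its bonds at $w$, modulo 2. Probabilities and averages refer to the state $P/j$, in which $\sum_w\eta(w)=1\pmod2$ with certainty.

**Let $F\ge0$ depend only on $\eta$ in $B(u,2R)$, with $R\ge1$. Suppose that $F$ changes by at most $\lambda$ when $\eta$ is flipped at the two ends of one bond, and that $\Pr(F>0)\le1/(2D)$. Then**

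$$
\langle F^2\rangle\le C\lambda^2R^2\,n\mathcal L^5/\Delta.\tag{6}
$$

We start from the sum rule used in the single-mode approximation [14]. Transitions within $P$ cancel in pairs, so

$$
\tfrac12\langle[F,[H',F]]\rangle\ge\frac{\Delta}{j}\,{\rm Tr}\,PF(1-P)F\ge\Delta\big(\langle F^2\rangle-j\langle F\rangle^2\big)\ge\tfrac12\Delta\langle F^2\rangle .\tag{7}
$$

The middle step uses ${\rm Tr}(PFP)^2\le({\rm Tr}\,PF)^2$. The last uses $\langle F\rangle^2\le\Pr(F>0)\langle F^2\rangle$.

To evaluate the double commutator, note that the fields in Eq. (1) may be replaced by unprojected ones, because the kernels already project. In an eigenstate $\phi$ from $P$, a two-body term then contributes

$$
-\int K_{abcd}\,\big\langle\psi_b(x_2)\psi_a(x_1)\phi,\ (F_{12}-F_{34})^2\,\psi_d(x_4)\psi_c(x_3)\phi\big\rangle .
$$

Here $F_{12}$ is $F$ evaluated on the remaining electrons together with electrons 1 and 2, and $F_{34}$ is defined likewise. One-body terms are analogous.

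An even number of the arguments are $o$ electrons, and they can be joined in pairs by lattice paths. Hence $|F_{12}-F_{34}|\le C\lambda(1+r)$. This difference vanishes unless an $o$ argument lies in the box. Terms with an $o$ field on both sides have a factor $C\sqrt n$ from each side, and contribute at most $C\lambda^2R^2n$.

There remain the pair-creation term $\int\psi_o^\dagger(x_1)\psi_o^\dagger(x_2)A(x_1,x_2)$ and its adjoint, where

$$
A(x_1,x_2)=\int K_{ooee}\,\psi_e(x_4)\psi_e(x_3)\,d^2x_3\,d^2x_4 .
$$

Here we must show that $A\phi$ is small. Set $O=\psi_o(x_2)\psi_o(x_1)$. Normal ordering gives $[O,H']=2A(x_1,x_2)+Y$. Every monomial of $Y$ contains an $o$ annihilator, and the total weight of $Y$ is at most $C$, so $\|Y\phi\|\le C\sqrt n$.

Commuting $H'$ with a monomial of degree $q$ gives monomials of degree at most $q+2$ and total weight at most $Cq$. The $k$-fold commutator of $H'$ with $O$ therefore has norm at most $(Ck)^k$. If $H'\phi=E\phi$, Hölder's inequality for the spectral measure of $O\phi$ gives

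$$
\|[H',O]\phi\|\le\|O\phi\|^{1-1/k}\,\|(H'-E)^kO\phi\|^{1/k}\le Ck\,n^{1/2-1/(2k)}.
$$

Taking $k=\lceil\mathcal L\rceil$, and using Eq. (2) for the second bound, we obtain

$$
\|A(x_1,x_2)\phi\|\le C\min\big(\sqrt n\,\mathcal L,\ e^{-c|x_1-x_2|}\big).
$$

In this term $F_{12}-F_{34}$ does not depend on $x_3$ or $x_4$. Its contribution is therefore at most

$$
C\lambda^2R^2\sqrt n\int d^2y\,(1+|y|)^2\min\big(\sqrt n\,\mathcal L,\ e^{-c|y|}\big)\le C\lambda^2R^2n\mathcal L^5 .
$$

Together with Eq. (7), this proves Eq. (6).

**Let an event $\mathcal A$ depend only on $\eta$ in a square $\Lambda$ of side at most $9d$. Let an event $\mathcal B$ depend only on $\eta$ at distance at least $d$ from $\Lambda$. Then**

$$
\Pr(\mathcal A\cap\mathcal B)\le D\Pr(\mathcal A)\Pr(\mathcal B)+Ce^{-c\Delta d}.\tag{8}
$$

This is a form of exponential clustering [15]. We include the derivation because the LLL fields are not strictly local. Let $U$ and $V$ be the indicator functions of the two events. Let $H_1$ be the part of $H'$ whose arguments all lie within $d/2$ of $\Lambda$, and let $U_1(t)$ be $U$ evolved with $H_1$.

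Denote by $g(x,t)$ the largest norm of a commutator of $U_1(t)$ with $\psi_a(x)$ or $\psi_a^\dagger(x)$. The decay of $\Pi$ gives $g(x,0)\le Ce^{-c\,{\rm dist}(x,\Lambda)}$. The equation of motion for the fields gives

$$
g(x,t)\le g(x,0)+C\int_0^{|t|}\!ds\int d^2y\;e^{-c|x-y|}g(y,\pm s),
$$

where $\pm$ is the sign of $t$. Iteration yields $g(x,t)\le Ce^{v|t|-c\,{\rm dist}(x,\Lambda)}$, with a smaller $c$ and a constant $v$. It follows that

$$
\|[H'-H_1,U_1(t)]\|\le Ce^{v|t|-cd},\qquad \|[H_1,V]\|\le Ce^{-cd},
$$

the second bound again coming from the decay of $\Pi$. Since $[U,V]=0$, Duhamel's formula gives, for evolution with $H'$,

$$
\|[U(t),V]\|\le C|t|\,e^{v|t|-cd}.\tag{9}
$$

Now expand $\langle\phi|[U(t),V]|\phi\rangle$ in eigenstates. The terms making up $\langle\phi|U(1-P)V|\phi\rangle$ have frequencies $\Omega\le-\Delta$. All other terms have $\Omega\ge-\Delta/2$. The smooth step

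$$
\tfrac12\,{\rm erfc}\,\frac{\Omega+3\Delta/4}{\sigma}=\frac12+{\rm p.v.}\!\int\frac{i\,dt}{2\pi t}\,e^{i(\Omega+3\Delta/4)t-\sigma^2t^2/4}
$$

separates the two groups with error at most $e^{-\Delta^2/16\sigma^2}$. The constant $1/2$ contributes nothing, because $[U,V]=0$.

Take $T=cd/2v$ and $\sigma^2=\Delta/T$. Use Eq. (9) for $|t|<T$ and the Gaussian factor for $|t|>T$. The result is $|\langle\phi|U(1-P)V|\phi\rangle|\le Ce^{-c\Delta d}$. Finally, positivity gives ${\rm Tr}\,PUPV\le{\rm Tr}\,PU\;{\rm Tr}\,PV$, which proves Eq. (8).

We next show that rare and weakly correlated defects cannot have odd total parity. The method is the removal of isolated clusters familiar from error correction [16]. Group the cells into square tiles of side $S\le M$, a power of two. Call $\zeta$ an *odd field* if it assigns a bit to each tile, each bit depends only on $\eta$ in that tile and its eight neighbors, and the bits always sum to 1 modulo 2.

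**There is a $q_*>0$, depending only on $D$, with the following property. If Eq. (8) holds with error term $q_*^2$ for all $d\ge S$, then no odd field has $\Pr(\zeta(u)=1)\le q_*$ on every tile.**

Suppose such a field exists with at least 32 tiles per side, and measure distances in tiles. Link any two nonzero tiles at distance at most 6. Erase every connected component that has diameter at most 3 and even size. This preserves the total parity, and the fate of a tile $u$ depends only on $\zeta$ in $B(u,9)$. A nonzero tile $u$ can survive in two ways.

First, its component may have diameter greater than 3. Then $B(u,9)$ contains two nonzero tiles at distance at least 4. Their bits depend on regions separated by at least $S$ cells, so this has probability at most $Cq_*^2$.

Second, its component may have diameter at most 3 and odd size. Then $\zeta$ has odd sum on both $B(u,3)$ and $B(u,6)$. Because the total is odd, both of the events

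$$
\mathcal A=\{\zeta\text{ has odd sum on }B(u,3)\},\qquad\mathcal B=\{\zeta\text{ has even sum outside }B(u,6)\}
$$

occur. They depend on regions separated by at least $S$ cells, and $\Pr(\mathcal A)\le49q_*$. Although $\mathcal B$ concerns the outside, it occurs exactly when the sum on $B(u,6)$ is odd, so $\Pr(\mathcal B)\le169q_*$. This case also has probability at most $Cq_*^2$.

Now add the surviving bits in blocks of $16\times16$ tiles. The result is an odd field on tiles of side $16S$, whose bits are nonzero with probability at most $C_1q_*^2$, with $C_1$ depending only on $D$. Choose $q_*=\min(1/C_1,1/512)$, and repeat until at most 16 tiles per side remain. Some bit must be nonzero, so $1\le256q_*\le1/2$, a contradiction.

Applied directly to the parity of $N_o$ in each tile, this argument would bound the gap only by about $\sqrt n$. To reach the first power of $n$, we use Eq. (6) to pair up the $o$ electrons over much longer distances. As in matching decoders [17], we measure a set of bonds by the fraction of a path that it can cover.

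Return to the lattice of cells. For $R$ a power of two with $8R\le M$, let $G_R$ be the sublattice of spacing $R$. For $u\in G_R$ define

$$
\theta_R(u)=\frac1R\,\min_\gamma\,\max_\pi\,|\pi\cap\gamma| .\tag{10}
$$

Here $\gamma$ runs over sets of bonds touching $B(u,2R)$ that satisfy $\partial\gamma=\eta$ on that box, and $\pi$ runs over self-avoiding paths of $R$ bonds. Such sets $\gamma$ exist, since strings may end outside the box. The function $\theta_R(u)$ depends only on $\eta$ in the box. It changes by at most $1/R$ when $\eta$ is flipped at the ends of one bond.

**Fix $\tau<1/36$, and call $u\in G_R$ good if $\theta_R(u)\le\tau$. There is a set of bonds $\gamma$, determined by $\eta$, with three properties:**

1. **Every self-avoiding path of $R$ bonds contains at most $36\tau R$ bonds of $\gamma$.**
2. **$\partial\gamma(w)=\eta(w)$ whenever all points of $G_R$ within distance $2R$ of $w$ are good.**
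3. **$\partial\gamma(w)$ depends only on $\eta$ in $B(w,6R)$.**

For each good $u$, choose a minimizer $\gamma_u$ of Eq. (10) by a fixed rule using only $\eta$ in $B(u,2R)$. For other $u$, let $\gamma_u$ be empty. Let $\Gamma$ be the union of the $\gamma_u$. A path of $R$ bonds meets at most 36 of the boxes, so $\Gamma$ has property 1. In particular $\Gamma$ contains no such path, and each of its connected components has diameter less than $R$.

In each component take the first site in a fixed ordering, and let $u$ be the nearest point of $G_R$, breaking ties by a fixed rule. Keep only those bonds of the component that belong to $\gamma_u$. The bonds kept form $\gamma$, which inherits property 1.

If $w$ lies in a component, that component lies in $B(u,2R)$ for the chosen $u$, and $\partial\gamma(w)=\partial\gamma_u(w)$. This equals $\eta(w)$ when $u$ is good. If $w$ does not touch $\Gamma$, any good $u$ within $2R$ gives $\eta(w)=\partial\gamma_u(w)=0$. This proves property 2. The component of $w$ is determined by the $\gamma_u$ with $u\in B(w,4R)$, which proves property 3.

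We can now complete the proof. Assume Eq. (5), and set

$$
b=2^{\lceil\sqrt{\mathcal L}\rceil},\qquad k_*=\lceil2\sqrt{\mathcal L}\rceil,\qquad R_k=b^k,\qquad\epsilon=36^{-k_*-2}.
$$

For small $n$ we have $n^{-4/3}\le R_{k_*}\le n^{-3/2}$, so $8R_{k_*}\le M$. Define $\tau_0=0$ and $\tau_{k+1}=36\tau_k+\epsilon$. Then $\tau_k\le36^{-2}$ for $k\le k_*$. We claim that for these $k$ and all $u\in G_{R_k}$,

$$
\Pr\big(\theta_{R_k}(u)>\tau_k\big)\le p,\qquad p=\frac{Cn\mathcal L^5}{\epsilon^2\Delta}.\tag{11}
$$

Since $4\ln36+2\ln2<16$, Eq. (5) implies $b^2p\to0$ as $n\to0$.

For $k=0$ the event requires an $o$ electron in one of 25 cells, so its probability is at most $Cn\le p$. Suppose Eq. (11) holds at level $k$, and take $u\in G_{R_{k+1}}$. At most $81b^2$ points of $G_{R_k}$ lie within $2R_{k+1}+2R_k$ of $u$. If all are good at threshold $\tau_k$, properties 1 and 2 give $\theta_{R_{k+1}}(u)\le36\tau_k$, because a path of $R_{k+1}$ bonds splits into $b$ paths of $R_k$ bonds. The function

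$$
F=\epsilon^{-1}\max\big(\theta_{R_{k+1}}(u)-36\tau_k,\ 0\big)
$$

therefore has $\Pr(F>0)\le81b^2p\le1/(2D)$. Equation (6) applies with $\lambda=1/(\epsilon R_{k+1})$, and gives $\Pr(F>1)\le\langle F^2\rangle\le p$. This is Eq. (11) at level $k+1$, with a constant independent of $k$.

Finally, construct $\gamma$ at $R=R_{k_*}$ and $\tau=\tau_{k_*}$. Let $\zeta$ be the sum of $\eta+\partial\gamma$ over tiles of side $S=8R$. Since $\partial\gamma$ has even total, property 3 shows that $\zeta$ is an odd field. By property 2 and Eq. (11), each bit is nonzero with probability at most $169p\le q_*$. Moreover $\Delta S\ge n^{-1/3}$, so the error term in Eq. (8) is below $q_*^2$ for all $d\ge S$. We have shown that no such field exists. Thus Eq. (5) is false, and the theorem is proved. ∎

Let us now apply the theorem to explicit triplet wavefunctions. On the torus, with suitable boundary phases common to both layers, the 3-3-1 states are [18]

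$$
\Psi_{\mathbf c}=\Theta_{\mathbf c}\Big(\sum_i z_i,\sum_i w_i\Big)\prod_{i<l}\vartheta(z_i-z_l)^3\,\vartheta(w_i-w_l)^3\prod_{i,l}\vartheta(z_i-w_l),
$$

up to Gaussian factors. Here $z$ and $w$ are coordinates in the two layers, and $\vartheta$ is the odd Jacobi theta function. The $\Theta_{\mathbf c}$ are the eight independent theta functions with characteristics $\mathbf c=k(3,-1)/8$ modulo $\mathbb Z^2$.

Under layer exchange, the sign from the last product cancels the sign from reordering the fermions. Hence $X$ interchanges the two components of $\mathbf c$. The four labels with even $k$ are fixed and the other four are exchanged in pairs, giving six even states and two odd ones.

Every triplet pair spinor can be written as $ee-s\,oo$, with $0\le s\le1$, in some orthonormal basis and up to normalization. The 3-3-1 spinor has $s=1$. For $s>0$, the corresponding states of Ho's manifold are $s^{N_o/2}\Psi_{\mathbf c}$, rotated to that basis [6,8]. Two independent combinations of them remain odd.

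**If a two-body Hamiltonian satisfying Eq. (2) has these eight states as its ground multiplet, its gap obeys Eq. (4), even if it does not conserve $X$.**

Indeed, the multiplet is invariant under $X$. The Hamiltonian $(H+XHX)/2$ then has the form (1), the same ground multiplet, and a gap at least as large. No choice of short-range two-body interaction allows the triplet manifold to approach full polarization with its gap intact. This includes the strongly imbalanced triplet states considered in Ref. [5].

The odd-field argument also gives a statement that involves no Hamiltonian. Take $D=1$, and let $\zeta$ be the parity of $N_o$ in tiles of side about $c/\sqrt n$. It follows that any odd state with small minority density at most $n$ has two events, separated by at least $c/\sqrt n$, whose connected correlation exceeds a universal constant. The correlation length of the odd paired wavefunctions must therefore diverge as they become polarized.

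These results suggest measuring the subband occupations of a balanced well together with its lowest neutral excitation, for example by inelastic light scattering. If the neutral gap stays finite as the upper subband empties, the state belongs to neither a singlet phase nor the 3-3-1 phase. A gap that collapses does not distinguish between those two.

The criterion has limits. Equation (3) is asymptotic, and we have not computed $n_0$, so it does not identify the state in any existing sample. It bounds the gap at fixed electron number, and the transport gap may be larger. It also assumes a screened interaction. With both tunneling and a gate bias, $X$ is generally not conserved, and only the statements about wavefunctions then apply.
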